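\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\Tr}{\mathop{\rm Tr}}
\newcommand{\Prob}{\mathop{\rm Prob}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cW}{{\cal W}}
\newcommand{\cV}{{\cal V}}
\begin{document}
\title{Golden rule decay versus sub-Lyapunov decay of the Loschmidt echo
in a solvable kicked top}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine the average Loschmidt echo of a kicked top with random
precession between the kicks and a fixed perturbation. The decay rate $\gamma$
differs from the minimum of the golden rule rate $\Gamma$ and the Lyapunov
exponent $\lambda$, proposed by Jacquod, Silvestrov, and Beenakker [Phys.\
Rev.\ E {\bf 64}, 055203(R) (2001)]. We prove that $\gamma$ starts out as
$\Gamma$ and becomes {\em exactly\/} equal to a generalized exponent
$\lambda_1<\lambda$ above a finite threshold. For weak kicks the whole
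crossover is $\gamma=2[\sqrt{\lambda(\lambda-\Gamma)}-\lambda+\Gamma]$ up to
$\Gamma=3\lambda/4$, and $\gamma=\lambda/2$ beyond. We also obtain the decay
curve of a wave packet, with logarithmic accuracy, past the Ehrenfest time and
down to saturation.
\end{abstract}
\maketitle

How well a chaotic quantum evolution can be undone by an imperfect time
reversal is a question that goes back to Peres \cite{Per84}. The measure of
success is the fidelity, or Loschmidt echo,
\begin{equation}
M(t)=|\langle\psi|E_t|\psi\rangle|^2, \label{Mdef}
\end{equation}
where $E_t$ propagates the state $\psi$ forward over a time $t$ with one
Hamiltonian and backward with a slightly different one. Jalabert and Pastawski
\cite{Jal01} argued that the average echo can decay at the classical Lyapunov
rate $\lambda$. Jacquod, Silvestrov, and Beenakker \cite{Jac01} inferred from
simulations of the kicked top that the general rate is
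$\gamma=\min(\Gamma,\lambda)$, with $\Gamma$ the golden rule rate. They could
not decide whether the crossover is set by $\lambda$ or by the inverse of the
Ehrenfest time $\tau_{\rm E}$, and they found no Lyapunov decay when the top
is fully chaotic.

The rule $\min(\Gamma,\lambda)$ is still the standard picture
\cite{Gou12,Gar26}, although departures from it are known. Semiclassical
arguments replace $\lambda$ by a smaller exponent $\lambda_1$ when the
stretching fluctuates \cite{Sil03,Wan05}. Quantum maps show a
nonuniversal intermediate regime \cite{Gar11}, and its crossover to Lyapunov
decay is listed as an open problem in Ref.\ \cite{Gou12}. Rigorous results
cover the golden rule decay for random matrices \cite{Erd24}, which have no
Lyapunov exponent, and the onset of the decay on negatively curved surfaces
\cite{Riv14}. We know of no controlled calculation of the crossover itself for
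a quantized chaotic map.

Here we give such a calculation. We keep the kick and the perturbation of
Ref.\ \cite{Jac01}, but make the precession between the kicks random. The top
is then chaotic in the whole phase space, with a Lyapunov exponent that can be
as small or as large as desired. The average echo reduces exactly to a Markov
chain, which we analyze without any diagonal approximation.

Several ingredients come from other problems. The classical map and its
Lyapunov exponent were studied by Ledrappier, Shub, Sim\'o, and Wilkinson
\cite{Led03}. Tensor rank was used as the size of an operator of the kicked
top by Yin and Lucas \cite{Yin21}, and averages over spin rotations are used
in randomized benchmarking \cite{Fan24}. Echoes have been related to the growth
of operator size in many-qubit models \cite{Sch23}. The transition that we
find is analogous to the one between global and local control of the decay of
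a passive scalar \cite{Hay05}, and negative powers of a distance are familiar
test functions for random flows \cite{Bax88}.

The model is a spin of magnitude $S$, with Hilbert space dimension $N=2S+1$.
We set $\hbar$ and the period to unity, and define
\begin{equation}
F_k=R'_kTR_k,\qquad T=e^{-i(K/2S)S_z^2},\qquad W=e^{-i\phi S_x},\qquad
E_t=(F_t\cdots F_1)^\dagger(WF_t\cdots WF_1). \label{model}
\end{equation}
The kicking strength $K>0$ is fixed. The $R_k,R'_k$ are independent rotations,
uniformly distributed on SU(2), and an overline denotes the average over them.
They are the same in the forward and backward evolution, so the only source of
decay is the nonrandom perturbation $W$. We measure its strength by
\begin{equation}
\sigma=\phi S,\qquad \Gamma=\sigma^2/3 .
\end{equation}
This $\Gamma$ is the golden rule rate: the variance of $\phi S_x$ for large
$S$, with no correlations between different periods.

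Classically the kick is a twist, which rotates a unit vector ${\bf n}$ around
the $z$-axis by the angle $Kn_z$. It stretches a unit tangent vector
${\bf u}$ by the factor
\begin{equation}
\xi=|{\bf u}+Ku_z\,{\bf e}_z\times{\bf n}|. \label{xi}
\end{equation}
The rotations make the orthonormal frame ${\bf n},{\bf u},{\bf w}={\bf
n}\times{\bf u}$ uniformly random, so successive factors $\xi$ are
independent. We define
\begin{equation}
\Lambda(p)=-\ln\langle\xi^{-p}\rangle,\qquad \lambda=\Lambda'(0),\qquad
\lambda_1=\Lambda(1).
\end{equation}
The tangent map is a shear of strength $s=K(1-n_z^2)$, with singular values
$e^{\pm\alpha}$ given by $\cosh\alpha=\sqrt{1+s^2/4}$. The average over
${\bf u}$ gives
\begin{equation}
\lambda=\frac12\int_0^1\ln(1+s^2/4)\,dn_z,\qquad
e^{-\lambda_1}=\int_0^1\frac{dn_z}{{\rm agm}\,(1,\sqrt{1+s^2/4})},
\label{exponents}
\end{equation}
where agm is the arithmetic-geometric mean. The shear acts on directions with
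Jacobian $\xi^{-2}$, and its inverse has the same singular values. Hence
$\Lambda(p)=\Lambda(2-p)$. Being strictly concave, $\Lambda$ is positive for
$0<p<2$ and has its maximum $\lambda_1<\lambda$ at $p=1$.

Our first result concerns the decay rate. For fixed $\sigma>0$ the limit
\begin{equation}
\gamma=-\lim_{t\to\infty}\frac1t\ln\lim_{S\to\infty}
\overline{|N^{-1}\tr E_t|^2} \label{gammadef}
\end{equation}
exists, and for every $K>0$ it satisfies
\begin{align}
&0<\gamma\le\lambda_1,\qquad \gamma=\Gamma+O(\Gamma^2)\ \ \mbox{for }
\Gamma\to0, \label{golden}\\
&\gamma=\lambda_1\ \ \mbox{for all }\Gamma>\Gamma_c. \label{plateau}
\end{align}
The threshold $\Gamma_c(K)$, taken as small as possible, is finite. For
$K\to0$ one has $\lambda=K^2/15+O(K^4)$ and $\Gamma_c/\lambda\to3/4$, and
uniformly in $\Gamma$
\begin{equation}
\gamma=O(\lambda^2)+\begin{cases}
2\bigl[\sqrt{\lambda(\lambda-\Gamma)}-\lambda+\Gamma\bigr],
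&\Gamma\le3\lambda/4,\\
\lambda/2,&\Gamma\ge3\lambda/4.\end{cases} \label{crossover}
\end{equation}

Our second result removes the order of limits in Eq.\ (\ref{gammadef}). Let
$S\to\infty$ in one of two ways:
\begin{itemize}
\item[(A)] $\sigma>0$ is fixed. Define $p_*\in(0,1]$ by $\Lambda(p_*)=\gamma$.
\item[(B)] $\sigma\to\infty$ with $\sigma=O(\sqrt S)$. Define $p_*=1$.
\end{itemize}
If $\psi$ is a spin coherent state, then {\em uniformly in\/} $t\ge0$
\begin{equation}
\overline{M}(t)+\frac1S=S^{o(1)}\left[\,\min_{0\le p\le p_*}
(\phi\sqrt S)^{-p}e^{-\Lambda(p)t}+\frac1S\right]. \label{packet}
\end{equation}
This fixes the echo with logarithmic accuracy until it reaches the saturation
level $1/S$, and bounds it from above ever after. If the echo is averaged
instead over uniformly random states $\psi$, then in case (A), uniformly in
$t\ge2$,
\begin{equation}
\overline{M}(t)=S^{o(1)}\left[e^{-\gamma t}+1/S\right]. \label{random}
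\end{equation}
We now prove Eqs.\ (\ref{gammadef})--(\ref{random}). Throughout, $S$ is large
and $\sigma$ obeys (A) or (B). The positive constants $c,C$ may change from
line to line, and do not depend on $S$, on time, or on the tensor rank.

We start with the exact evaluation of the average. On the space of $N\times N$
matrices, with inner product $(X,Y)=N^{-1}\tr X^\dagger Y$, define
$L_aX=[S_a,X]$ and $\hat n_aX=\{S_a,X\}/2S$. These operators are Hermitian,
$\|\hat n_a\|\le1$, and
\begin{gather}
[L_a,L_b]=i\epsilon_{abc}L_c,\qquad [L_a,\hat n_b]=i\epsilon_{abc}\hat n_c,
\qquad[\hat n_a,\hat n_b]=i\epsilon_{abc}L_c/4S^2,\label{comm}\\
{\bf L}\cdot\hat{\bf n}=0,\qquad \hat{\bf n}^2=1+1/S-L^2/4S^2.\label{casimir}
\end{gather}
Under rotations the space splits into tensors of rank $\ell=0,1,\ldots,2S$,
each rank occurring once. Let $\Pi_\ell$ project on rank $\ell$, where
$L^2=\ell(\ell+1)$. The Wigner--Eckart theorem and Eq.\ (\ref{casimir})
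determine $\hat{\bf n}$. With a suitable choice of phases, its matrix elements
are those of multiplication by ${\bf n}$ between spherical harmonics, times
$\sqrt{N^2-\ell_>^2}/2S$. Here $\ell_>$ is the larger of the two ranks, which
differ by one.

The kick and the perturbation act as $\cT X=T^\dagger XT$ and $\cW X=XW$, that
is,
\begin{equation}
\cT=e^{iKL_z\hat n_z},\qquad \cW=e^{-i\sigma\hat n_x}e^{i\phi L_x/2}.
\label{super}
\end{equation}
Each unitary $\cV=\cT,\cW$ defines a stochastic matrix
\begin{equation}
P^V_{\ell\ell'}=(2\ell+1)^{-1}\Tr(\Pi_{\ell'}\cV\Pi_\ell\cV^\dagger).
\label{Pdef}
\end{equation}
The factor $e^{i\phi L_x/2}$ drops out of this trace, and the parity
$(-1)^\ell$ reverses $\hat{\bf n}$ while preserving ${\bf L}$. So $\cV$ and
$\cV^\dagger$ give the same matrix, which means that
$(2\ell+1)P^V_{\ell\ell'}$ is symmetric. Also $P^T_{\ell\ell}\ge1/(2\ell+1)$,
because $\cT$ fixes the tensors with $L_z=0$.

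Now $E_t=F_1^\dagger E'_{t-1}WF_1$, where $E'_{t-1}$ is the echo operator
built from $F_2,\ldots,F_t$. One step thus consists of $\cW$, a random
rotation, $\cT$, and another random rotation. By Schur's lemma, the average
over a rotation replaces $|X)(X|$ by
$\sum_\ell\|\Pi_\ell X\|^2\Pi_\ell/(2\ell+1)$. It follows that
\begin{equation}
\overline{\|\Pi_\ell E_t\|^2}=(G^t)_{0\ell},\qquad G=P^WP^T,\qquad
\overline{M}(t)=\sum_\ell(G^t)_{0\ell}\,\omega_\ell, \label{chain}
\end{equation}
with $\omega_\ell=N^2\|\Pi_\ell\rho\|^2/(2\ell+1)$ and
$\rho=|\psi\rangle\langle\psi|$. The rank of the echo operator is a Markov
chain that starts at zero. For random states the averaged weights are
$\omega_0=1$ and $\omega_\ell=1/(N+1)$ for $\ell\ge1$. For a coherent state
they are squared Clebsch--Gordan coefficients,
\begin{equation}
\omega_\ell=\langle SS;\ell0|SS\rangle^2=\prod_{k=1}^{\ell}\frac{N-k}{N+k}
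\le e^{-\ell(\ell+1)/N}, \label{omega}
\end{equation}
and they are bounded away from zero for $\ell=O(\sqrt S)$.

A second exact formula follows from $M=N(\rho,E_t\rho E_t^\dagger)$. The map
$X\mapsto\overline{E_tXE_t^\dagger}$ commutes with rotations, so it is a
number $g_j(t)$ on rank $j$. The normalized trace of $X\mapsto WXW^\dagger$ on
that rank is $m_j=\sin[(j+\frac12)\phi]/[(2j+1)\sin(\phi/2)]$. Averaging over
$R'_1$ and then $R_1$ gives
$g_j(t)=\sum_{j'}P^T_{jj'}m_{j'}g_{j'}(t-1)$, whence
\begin{equation}
\overline{M}(t)=\sum_j\nu_j\,[(P^Tm)^t1]_j,\qquad \nu_j=(2j+1)\omega_j/N.
\label{dual}
\end{equation}
Here $m$ is the diagonal matrix of the $m_j$. These can be negative, so we use
Eq.\ (\ref{dual}) only for an upper bound.

We next show that the twist multiplies a large rank by the classical factor
$\xi$. On the eigenspace $L_z=q$, Eqs.\ (\ref{comm}) and (\ref{super}) give
\begin{equation}
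\cT^\dagger L^2\cT=L_z^2+(L_x\cos\beta+2S\hat n_y\sin\beta)^2
+(L_y\cos\beta-2S\hat n_x\sin\beta)^2,\qquad\beta=Kq/2S. \label{twistL}
\end{equation}
Since $2S|\sin\beta|\le K|q|$, this operator is at most $(2+4K^2)L^2$. The
same bound with $K\to-K$ gives the lower bound in
\begin{equation}
C^{-1}L^2\le\cT^\dagger L^2\cT\le CL^2. \label{twistbound}
\end{equation}
Let $x=\ell+\frac12$, so that $x^2=L^2+\frac14$, and let a prime denote the
value after a step. Inversion reverses inequalities between positive
operators, so under $P^T$ we have $\langle(x'/x)^{\pm2}\rangle\le C$ for
every initial rank.

Let now $\ell\to\infty$ with $\ell/S\to0$. The $k$-th moment of
$\ell'(\ell'+1)/\ell^2$ is the normalized trace over rank $\ell$ of
$(\cT^\dagger L^2\cT/\ell^2)^k$. By Eq.\ (\ref{twistL}) only ranks within
$2k$ of $\ell$ enter. On these ranks the components of ${\bf u}={\bf L}/\ell$
and $\hat{\bf n}$ are bounded and commute up to $o(1)$, while $\beta\to0$
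uniformly in $q$. Up to $o(1)$, the moment is therefore the normalized trace
of the polynomial $|{\bf u}-Ku_z{\bf e}_z\times\hat{\bf n}|^{2k}$. The trace
is rotation invariant, so we may average this polynomial over rotations. The
result is a polynomial in ${\bf u}^2$, $\hat{\bf n}^2$, and
${\bf u}\cdot\hat{\bf n}$, which tend to $1$, $1$, and $0$ by Eq.\
(\ref{casimir}). The limit is thus the average over orthonormal frames,
$\langle\xi^{2k}\rangle$. (The sign of $K$ is removed by ${\bf n}\to-{\bf
n}$.) Because $\xi$ is bounded, we conclude that $x'/x\to\xi$ in distribution.

The perturbation, in contrast, shifts the rank by an amount of order $\sigma$.
Define $y^2=\ell(\ell+1)+\sigma^2$, and let $\Delta=y'^2-y^2$ be its change
under $P^W$. We have $L^2X=2S(S+1)X-2\sum_aS_aXS_a$. Conjugation with $\cW$
rotates the right factor $S_a$ by $\phi$, and in a rotation invariant trace
this multiplies the sum by $(1+2\cos\phi)/3$. Therefore
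\begin{equation}
\langle\Delta\rangle=\tfrac23(1-\cos\phi)[2S(S+1)-\ell(\ell+1)].
\label{drift}
\end{equation}
By Duhamel's formula, the matrices $L_aW$ and $L_a^2W$ have operator norms at
most $\sigma$ and $\sigma+\sigma^2$. For a unit vector $X$ of rank $\ell$, the
Leibniz rule then gives $\|[L^2-\ell(\ell+1)](XW)\|\le C\sigma y$, so that
\begin{equation}
\langle\Delta^2\rangle\le C\sigma^2y^2. \label{spread}
\end{equation}
The Leibniz rule also gives $\cW^\dagger L^2\cW\le2L^2+6\sigma^2$, for either
sign of $\phi$. So the operator $L^2+\sigma^2$ obeys two-sided bounds like
(\ref{twistbound}) under both $\cW$ and $\cT$.

These estimates yield two properties of the chain $G$. Let $y_r$ be the value
of $y$ after a fixed number $r$ of steps.
\begin{itemize}
\item[(i)] $\langle(y_r/y_0)^{\pm2}\rangle\le C^r$ for every initial rank.
\item[(ii)] If $y_0/\sigma\to\infty$ and $y_0/S\to0$, then $y_r/y_0$ tends in
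distribution to a product of $r$ independent factors $\xi$, and
$\langle(y_r/y_0)^{-p}\rangle\to e^{-r\Lambda(p)}$ for $0\le p<2$.
\end{itemize}
Indeed, in this limit the perturbation has $y'/y\to1$ by Eq.\ (\ref{spread})
and the twist has $y'/y\to\xi$, so (ii) follows by induction on $r$. The
moments converge because (i) gives uniform integrability. Since (ii) holds
along every such sequence, it holds to any prescribed accuracy throughout the
window
\begin{equation}
A\sigma\le y_0\le S/A, \label{window}
\end{equation}
once the constant $A$ is large enough.

Inside the window $\ln y$ is thus a random walk with drift $\lambda$, and the
echo survives if the walk lags behind. The cost of a slope $v$ is
$I(v)=\max_p[\Lambda(p)-pv]$. Precisely, for $0\le v\le\lambda$ and
$\delta>0$ the chain started at $\ell=0$ obeys
\begin{equation}
\Prob(y_t\le C\sigma e^{vt})\ge c\,e^{-[I(v)+\delta]t}\qquad
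\mbox{whenever }\sigma e^{vt}\le S^{3/4}. \label{steer}
\end{equation}
To prove this we steer the chain in blocks of $r$ steps. The function $I$ is
continuous near $v$, because $v=\Lambda'(p)$ for some $p\in[0,1]$. By
Cram\'er's theorem \cite{Dem98}, for large $r$ the mean of $r$ independent
copies of $\ln\xi$ falls in each of the intervals $(v-1,v)$ and $(v,v+1)$ with
probability above $2e^{-r[I(v)+\delta]}$. Fix such an $r$. By (ii) the same
bound, without the factor 2, holds for $r^{-1}\ln(y_r/y_0)$ throughout a
window (\ref{window}). Put $B=Ae^{r}$, and suppose that the chain has reached
a point with $B\sigma\le y\le C\sigma$. Draw the line of slope $v$ through
this value of $\ln y$. In each block we require the lower interval if $\ln y$
is above the line, and the upper interval otherwise. At the ends of the blocks
$\ln y$ then stays within $r$ of the line, hence inside the window. Each block
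costs at most the stated factor.

It remains to reach such a point from $\ell=0$. As long as $y<B\sigma$, Eqs.\
(\ref{drift}) and (\ref{spread}) give $\langle\Delta\rangle\ge c\sigma^2$ and
$\langle\Delta^2\rangle\le C\sigma^4$. By the Cauchy--Schwarz and Chebyshev
inequalities, $c\sigma^2\le\Delta\le C\sigma^2$ with probability at least $c$.
The subsequent twist has probability at least $c$ not to lower the rank. For
small ranks this follows from $P^T_{\ell\ell}\ge1/(2\ell+1)$, and for large
ones from $\Prob(\xi>1)>0$. So with probability at least $c$ the chain passes
$B\sigma$ within a bounded number of steps. By (i) and Chebyshev's inequality,
a bounded number of steps increases $y$ by at most a constant factor, with
probability as close to one as we wish. This controls the overshoot, the steps
after the last block, and small $t$, and completes the proof of Eq.\
(\ref{steer}).

We are now ready to determine the rate (\ref{gammadef}). For $S\to\infty$ at
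fixed $\sigma$, the power series of $e^{iKq\hat n_z}$ and
$e^{-i\sigma\hat n_x}$ converge term by term between fixed ranks. The limits
are unitary operators on functions on the sphere: $\cT$ composes a function
with the classical twist, and $\cW$ multiplies it by $e^{-i\sigma n_x}$. Hence
$G$ converges entry by entry to an infinite stochastic matrix $G_\infty$, and
the distribution after a fixed number of steps converges in total variation.
In this limit $E_t$ becomes the function $\exp[-i\sigma\sum_{k=1}^tn_x(k)]$ of
the initial point of a classical trajectory ${\bf n}(k)$, as in the dephasing
representation \cite{Van04}.

The squared integral of this function involves two trajectories. Their
distance $d=|{\bf n}-\tilde{\bf n}|$ is a Markov chain with stationary
density $d/2$ on $[0,2]$. We denote its transition operator by $Q$, and let it
act on the functions that are square integrable with this density. Given the
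distances, the orientations of the pair at different times are independent and
uniform. Averaging over them gives
\begin{equation}
(G_\infty^t)_{00}=\langle(\mu Q)^t1\rangle,\qquad
\mu(d)=\frac{\sin\sigma d}{\sigma d}
=\sum_k(2k+1)j_k^2(\sigma)\,{\cal P}_k, \label{twopoint}
\end{equation}
where the brackets denote the stationary average. The $j_k$ are spherical
Bessel functions and the ${\cal P}_k$ are Legendre polynomials of ${\bf
n}\cdot\tilde{\bf n}=1-d^2/2$. Since $\Pi_\ell$ has the kernel
$(2\ell+1){\cal P}_\ell$, the limits of the matrices (\ref{Pdef}) are
\begin{equation}
P^W_{\ell\ell'}=(2\ell'+1)\langle{\cal P}_\ell\,\mu\,{\cal P}_{\ell'}\rangle,
\qquad
P^T_{\ell\ell'}=(2\ell'+1)\langle{\cal P}_\ell\,Q\,{\cal P}_{\ell'}\rangle.
\label{legendre}
\end{equation}

The averages $\langle{\cal P}_\ell{\cal P}_k{\cal P}_{\ell'}\rangle$ are
nonnegative, and positive for $k=|\ell-\ell'|$. Also $j_k(\sigma)\ne0$ for
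$k\ge\sigma$. So $G_\infty$ allows every jump of size at least $\sigma$. It is
irreducible, and $(G^t_\infty)_{00}>0$ for $t\ge2$. Return probabilities are
supermultiplicative, so the limit (\ref{gammadef}) exists and
$(G^t_\infty)_{00}\le e^{-\gamma t}$. By irreducibility,
\begin{equation}
(G^t_\infty)_{\ell\ell'}\le Ce^{-\gamma t}\qquad
\mbox{for $\ell,\ell'$ in any fixed finite set.} \label{local}
\end{equation}
Now let $S\to\infty$ in Eq.\ (\ref{steer}) with $v=0$, where
$I(0)=\lambda_1$. Comparison with Eq.\ (\ref{local}) gives
$\gamma\le\lambda_1$.

We first consider the golden rule regime, for which we need a spectral gap. By
Eq.\ (\ref{legendre}), $Q$ is self-adjoint and is unitarily equivalent to the
limiting $P^T$, acting on sequences that are square summable with weight
$2\ell+1$. The constant function corresponds to $\ell=0$. Our estimate for the
twist gives $P^Tx^{-1}\le\theta x^{-1}$ for $\ell\ge A$, with $\theta<1$. By
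Schur's test the block $\ell,\ell'\ge A$ has norm at most $\theta$, and the
remainder has finite rank. If the norm on $\ell\ge1$ were one, there would
therefore be an eigenvector with eigenvalue $\pm1$. Its modulus would be
maximal on a finite set of ranks $\ell\ge1$, which $P^T$ could not leave.
These ranks would span a finite-dimensional space invariant under $\cT$. That
is impossible, because the functions $\cT^kY_{\ell1}=e^{ikKn_z}Y_{\ell1}$ are
linearly independent. So $Q$ has norm less than one on functions of zero mean.
Since $|\mu|\le1$ and $\langle\mu^2\rangle<1$, we obtain $\|\mu Q\|<1$ and
hence $\gamma>0$.

For $\sigma<\pi/2$ the function $\mu$ is bounded away from zero. The operator
$\tilde Q=\mu^{1/2}Q\mu^{1/2}$ is then self-adjoint and preserves positivity,
and $(G_\infty^{t+1})_{00}=\langle\mu^{1/2}\tilde Q^t\mu^{1/2}\rangle$. Any
bounded function is dominated by a multiple of $\mu^{1/2}$, so its spectral
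measure is confined to $[-e^{-\gamma},e^{-\gamma}]$. Bounded functions are
dense, hence
\begin{equation}
e^{-\gamma}=\|\tilde Q\|\qquad(\sigma<\pi/2). \label{norm}
\end{equation}
Perturbation theory for the simple isolated eigenvalue 1 of $Q$ gives
$e^{-\gamma}=1-\sigma^2\langle d^2\rangle/6+O(\sigma^4)$. With
$\langle d^2\rangle=2$ this proves Eq.\ (\ref{golden}).

We turn to the perturbation-independent regime. Write two points at distance
$d$ as $\chi{\bf n}\pm\frac12d\,{\bf u}$, with $\chi=\sqrt{1-d^2/4}$. Up to a
common rotation, the twist turns them around the $z$-axis by the angles
$\pm\vartheta$, with $\vartheta=Kdu_z/2$. Their distance is multiplied by a
factor $\xi_d$, given by
\begin{equation}
\xi_d^2=u_z^2+\bigl|({\bf u}-u_z{\bf e}_z)\cos\vartheta
+(2\chi/d)\sin\vartheta\;{\bf e}_z\times{\bf n}\bigr|^2. \label{xid}
\end{equation}
Consequently
\begin{equation}
Qd^{-p}=q_p(d)\,d^{-p},\qquad q_p(d)=\langle\xi_d^{-p}\rangle,\qquad
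q_p(0)=e^{-\Lambda(p)}.
\end{equation}
Inserting $1\le(2/d)^p$ in Eq.\ (\ref{twopoint}), we find
\begin{equation}
e^{-\gamma}\le\max_{0\le d\le2}|\mu(d)|\,q_p(d),\qquad0\le p\le1.
\label{test}
\end{equation}

Equation (\ref{xid}) gives $\xi_d\le1+K$, and the same bound for the inverse
twist gives $\xi_d\ge1/(1+K)$. Moreover $\xi_d^2$ is a smooth function of
$d^2$ and $\chi$, with $0\le1-\chi\le d^2/4$. There is thus a constant
$\kappa(K)\ge0$ such that
\begin{equation}
q_1(d)\le e^{-\lambda_1}(1+\kappa d^2),\qquad0\le d\le2. \label{kappa}
\end{equation}
On the other hand,
\begin{equation}
|\mu(d)|\le(1+\Gamma d^2)^{-1/2}. \label{mubound}
\end{equation}
This is the inequality $\sin^{-2}z-z^{-2}\ge1/3$, which is obvious for
$z\ge\pi$ and follows for $z<\pi$ from the convexity of the even function
$\sum_{k\ne0}(z-k\pi)^{-2}$. Since
$(1+\kappa d^2)^2\le1+(2\kappa+4\kappa^2)d^2$, Eq.\ (\ref{test}) gives
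$\gamma\ge\lambda_1$ as soon as $\Gamma\ge2\kappa+4\kappa^2$. This proves Eq.\
(\ref{plateau}), with $\Gamma_c\le2\kappa+4\kappa^2$.

For weak kicks the same test functions solve the entire crossover. Expansion
of Eq.\ (\ref{xid}) gives
\begin{equation}
\xi_d^2=1+2K\chi u_zw_z+K^2u_z^2\bigl[\chi^2(1-n_z^2)
-\tfrac14d^2(1-u_z^2)\bigr]+O(K^3).
\end{equation}
The vector $(n_z,u_z,w_z)$ is uniform on the unit sphere, so $\langle
u_z^2\rangle=1/3$, $\langle u_z^4\rangle=1/5$, and $\langle
u_z^2w_z^2\rangle=\langle u_z^2n_z^2\rangle=1/15$. Odd powers of $K$ average
to zero. With $\lambda=K^2/15+O(K^4)$ from Eq.\ (\ref{exponents}), we obtain
\begin{equation}
q_p(d)=1-\tfrac12\lambda\,p(2-p)+\tfrac18\lambda\,p(4-p)\,d^2+O(\lambda^2),
\label{qp}
\end{equation}
uniformly for $0\le p\le1$ and $0\le d\le2$. In particular
$\lambda_1=\lambda/2+O(\lambda^2)$.

For $\Gamma<3\lambda/4$ we have $\mu=1-\frac12\Gamma d^2+O(\lambda^2)$. The
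term in $d^2$ cancels from the product $\mu q_p$ if
\begin{equation}
\Gamma=\tfrac14\lambda\,p(4-p)\ \Rightarrow\
p=2-2\sqrt{1-\Gamma/\lambda}<1. \label{pchoice}
\end{equation}
Then $\mu q_p=1-\frac12\lambda p(2-p)+O(\lambda^2)$ for all $d$. Because
$p<1$, the positive function $f=\mu^{-1/2}d^{-p}$ is square integrable, and
$\tilde Qf=\mu q_pf$. Hence $e^{-\gamma}\ge\min_d\mu q_p$ by Eq.\
(\ref{norm}). Together with Eq.\ (\ref{test}) this gives
$\gamma=\frac12\lambda p(2-p)+O(\lambda^2)$, which is the first line of Eq.\
(\ref{crossover}). For $\Gamma\ge3\lambda/4$, Eqs.\ (\ref{mubound}) and
(\ref{qp}) give $|\mu|q_1\le1-\lambda/2+O(\lambda^2)$. The second line then
follows from Eq.\ (\ref{test}) and $\gamma\le\lambda_1$.

To locate the threshold, note that the remainder in Eq.\ (\ref{qp}) is $K^4$
times a smooth function of $K$, $d^2$, and $\chi$. It thus differs from its
value at $d=0$ by $O(\lambda^2d^2)$, and we may take
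$\kappa=3\lambda/8+O(\lambda^2)$. So $\Gamma_c\le3\lambda/4+O(\lambda^2)$. For
any fixed $\Gamma/\lambda<3/4$ and small $K$, Eq.\ (\ref{crossover}) gives
$\gamma<\lambda_1$. Therefore $\Gamma_c/\lambda\to3/4$. The transition occurs
where the approximate eigenfunction $d^{-p}$ ceases to be normalizable.

We finally derive the time dependence at finite $S$, starting with the upper
bound. We claim that for a coherent state, for $0<p\le p_*$, for
$e^{-\Lambda(p)}<\theta<1$, and for $1<\bar p<2$,
\begin{equation}
\overline{M}(t)\le C(\phi\sqrt S)^{-p}\theta^t+CS^{-\bar p/2}\qquad
\mbox{for all }t. \label{upper}
\end{equation}

In case (B) we use Eq.\ (\ref{dual}), with $x=j+\frac12$ and
$|m_j|\le\min(1,C/\phi x)$. Our estimate for the twist gives
$P^Tx^{-p}\le\theta x^{-p}$ for $A\le j\le S/A$, and $P^Tx^{-p}\le Cx^{-p}$
for all $j$. For $j>S/A$ we have $|m_j|\le CA/\sigma\to0$. The same holds for
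the exponent $\bar p$, with some $\bar\theta<1$. Thus for all $j\ge A$
\begin{equation}
|m|P^Tx^{-p}\le\theta x^{-p},\qquad
|m|P^Tx^{-\bar p}\le\bar\theta x^{-\bar p}.
\end{equation}
By Eq.\ (\ref{omega}), $\sum_j\nu_jx^{-p}\le CS^{-p/2}$, and likewise for
$\bar p$. Expand Eq.\ (\ref{dual}) as a sum over paths $j_0,\ldots,j_t$. For
paths with $j_1,\ldots,j_{t-1}\ge A$ we bound the last factor $|m|$ by
$C(\phi x)^{-p}$, and obtain the first term of Eq.\ (\ref{upper}). Among the
other paths, let $k\ge1$ be the first time with $j_k<A$. We bound the
indicator of $j_k<A$ by $Cx^{-\bar p}$ and the remaining factors $|m|$ by one.
These paths contribute at most $C\bar\theta^kS^{-\bar p/2}$, and the sum over
$k$ gives the second term.

In case (A) we use the chain (\ref{chain}). Put $h=y^{-p}$ and choose
$e^{-\Lambda(p)}<\theta_0<\theta$, so that also $e^{-\gamma}<\theta_0$. By
(ii), $G_\infty h\le\theta_0h$ outside a finite set of ranks. Paths that avoid
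this set at times $0,\ldots,r-1$ contribute at most $\theta_0^rh$ to
$G_\infty^rh$. We split the other paths at the first and last such visits, at
times $i$ and $k$. The three parts contribute at most $C\theta_0^ih$,
$Ce^{-\gamma(k-i)}$ by Eq.\ (\ref{local}), and $C\theta_0^{r-k}$. Hence
$G^r_\infty h\le Cr^2\theta_0^rh$. We fix $r$ such that this is at most
$\frac12\theta^rh$. Then for suitable $A$ and large $S$
\begin{equation}
G^rh\le\theta^rh\qquad\mbox{for }y\le S/A. \label{contract}
\end{equation}
Inside the window (\ref{window}) this follows from (ii). For the finitely many
ranks below the window it follows from $G\to G_\infty$.

To control the return from the largest ranks, we introduce
\begin{equation}
H=\min\bigl\{(\sqrt S/y)^p,\,(\sqrt S/y)^{\bar p}\bigr\}.
\end{equation}
By Eq.\ (\ref{omega}) $\omega\le CH$, and by (i) $GH\le CH$. It therefore
suffices to bound $(G^tH)_0$ when $t$ is a multiple of $r$. For $y\le S/A$ we
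have $G^rH\le\bar\theta H$ with some $\bar\theta<1$. This follows from Eq.\
(\ref{contract}) for $y\le\sqrt S$, and from (ii) and $\Lambda(\bar p)>0$ for
$y>\sqrt S$, after enlarging $A$ if needed. For $y>S/A$, property (i) gives
$G^rH\le CS^{-\bar p/2}$. Now observe the chain at the times $0,r,\ldots,t-r$.
Paths with $y\le S/A$ at all these times contribute at most
$(\sqrt S/\sigma)^p\theta^t$, by Eq.\ (\ref{contract}). Paths last seen above
$S/A$ at time $t-kr$ contribute at most $CS^{-\bar p/2}\bar\theta^{k-1}$.
Summing over $k$, and using $\sigma/\sqrt S=\phi\sqrt S$, we obtain Eq.\
(\ref{upper}).

To prove that Eq.\ (\ref{packet}) holds uniformly in $t$, it is enough to
consider sequences along which
\begin{equation}
t/\ln S\to\tau\in[0,\infty],\qquad
-\ln(\phi\sqrt S)/\ln S\to\eta\in[0,\tfrac12].
\end{equation}
For $\tau=\infty$ both sides are $S^{-1+o(1)}$, by Eq.\ (\ref{upper}). For
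$\tau=0$ both are $S^{o(1)}$, by Eq.\ (\ref{steer}) with $v=0$. Otherwise let
$p$ minimize $p\eta-\Lambda(p)\tau$ on $[0,p_*]$. The upper bound is trivial
if $p=0$. If $p>0$ it follows from Eq.\ (\ref{upper}) with
$\theta\to e^{-\Lambda(p)}$ and $\bar p\to2$.

For the lower bound put $v=\Lambda'(p)$, so that $I(v)=\Lambda(p)-pv$. Define
$\tau'=\eta/v$ if $p=p_*<1$, and $\tau'=\tau$ otherwise. The minimality of $p$
implies
\begin{equation}
\tau'\le\tau,\qquad v\tau'\le\eta,\qquad pv\tau'=p\eta.
\end{equation}
Let $t'$ be the integer part of $t\tau'/\tau$. We first require the chain to
be at $\ell=0$ at time $t-t'$. This is a constraint only if $p=p_*<1$, hence
only in case (A) and with $\Lambda(p)=\gamma$. Its probability is at least
$ce^{-(\gamma+\delta)(t-t')}$, as one sees by concatenating returns of fixed
lengths, whose probabilities converge to those of $G_\infty$. For the
remaining $t'$ steps we use Eq.\ (\ref{steer}) with slope $(1-\delta)v$. The
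chain then ends at $y=O(\sqrt S)$, where $\omega_\ell\ge c$. Letting
$\delta\to0$ we find
\begin{equation}
-\ln\overline{M}/\ln S\le\Lambda(p)(\tau-\tau')+I(v)\tau'+o(1)
=\Lambda(p)\tau-p\eta+o(1),
\end{equation}
which completes the proof of Eq.\ (\ref{packet}).

For random states Eq.\ (\ref{chain}) reads
$\overline{M}=[N(G^t)_{00}+1]/(N+1)$. Concatenation gives
$(G^t)_{00}\ge ce^{-(\gamma+\delta)t}$ for $t\ge2$. Our bound on $(G^tH)_0$
with $p=p_*$, divided by $H_0=(\sqrt S/\sigma)^{p}$, gives
$(G^t)_{00}\le C\theta^t+CS^{-\bar p/2}$ for every
$\theta\in(e^{-\gamma},1)$. This proves Eq.\ (\ref{random}).

The decay curve (\ref{packet}) can be compared with the semiclassical
predictions of Silvestrov, Tworzyd{\l}o, and Beenakker \cite{Sil03}. For
$\Gamma\ll\lambda$ one has $p_*\approx\Gamma/\lambda$, and we recover their
delayed golden rule decay $\exp[-\Gamma(t-\tau_{\rm E}/2)]$, with
$\tau_{\rm E}=\lambda^{-1}\ln S$ as in Ref.\ \cite{Jac01}. Their formula
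$(\phi\sqrt S)^{-1}e^{-\lambda_1t}$ for stronger perturbations is the term
$p=1$. It is correct, with logarithmic accuracy, for $\phi$ of order
$S^{-1/2}$. If $\phi$ is smaller by a power of $S$, then the minimum lies at
$p<1$ until saturation, because $\Lambda'(1)=0$. In our model that formula is
then too large by a power of $S$, and the decay is not a single exponential.

In conclusion, we have derived the golden rule regime, the
perturbation-independent regime, and the crossover between them in one quantum
chaotic system. For this system the questions left open in Ref.\ \cite{Jac01}
have definite answers. The threshold $\Gamma_c$ does not depend on $S$, so the
Ehrenfest time delays the decay but does not set the crossover. The
perturbation-independent rate is reached in fully developed chaos at every
$K$, and it is not limited by a band width, since $\lambda_1\to\infty$ for
$K\to\infty$. The rate never reaches $\lambda$, and for weak kicks the rule
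$\min(\Gamma,\lambda)$ overestimates it by up to a factor of two.

Our proofs rely on the average over the random precession. They do not cover
the time-periodic top, and we do not claim that the function
(\ref{crossover}) is universal. The upper bounds carry over to typical
sequences of rotations by Markov's inequality, but the average may be
dominated by rare sequences. The decay rate for a single typical sequence
remains to be found.

\end{document}
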